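\documentclass[amsmath,amssymb,aps,prx,twocolumn]{revtex4-2}
\usepackage{braket}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\REP}[1]{\mathrm{REP}(#1)}
\newcommand{\XL}{X_{\mathrm{L}}}
\newcommand{\pL}{p_{\mathrm{L}}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Restoring the Phase-Flip Distance at the Temporal Boundaries of the XY Surface Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The XY surface code on $n$ qubits has distance $n$ against phase flips when it is used as a memory, but the known protocols for preparing and measuring its logical states reduce this distance to $\sqrt n$. We give a protocol that recovers almost all of the loss. It places small Greenberger--Horne--Zeilinger states on the two sides of a lattice diagonal. For $T$ rounds it then postpones some stabilizers and monitors the logical operator through checks of weight one and two. We prove that with reliable measurements a single such round turns the temporal boundary into a repetition code of length $n-\sqrt n+1$, with a $50\%$ threshold at infinite bias. When measurement errors are counted together with phase flips, the distance is $\Omega(\sqrt{nT})$ for $1\le T\le n$, and hence $\Omega(n^{3/4})$ within the usual $O(\sqrt n)$ rounds. For $T$ growing as a power of $n$, this scaling is optimal among protocols that start from a constant-depth local Clifford circuit and measure stabilizers of the code or of the initial state. Without the extra rounds, no such protocol exceeds $n^{1/2+o(1)}$. Run backwards, our protocol gives a logical measurement with the same guarantees.
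\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A logical qubit has to be prepared and read out as well as stored, and its error rate is set by the weakest of these operations. Below threshold, the error rate of each one is governed by the smallest number of likely faults that can change the logical result without being detected~\cite{dennis}. A code tailored to a noise model delivers its full advantage only if this number stays large at the beginning and end of a computation.

In many qubits phase flips are much more frequent than bit flips, and entangling gates can be designed to keep this bias~\cite{guillaud,puri}. The XY surface code~\cite{tuckett18,tuckett19,tuckett20} and the XZZX code~\cite{xzzx} were developed for such hardware. Under pure phase noise, the XY code on $n=d^2$ qubits is a repetition code of length $n$. Its threshold is $50\%$, and its phase-flip distance is the square of its ordinary distance $d$~\cite{tuckett19}.

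Higgott \emph{et al.}\ found that this advantage disappears during standard state preparation and measurement, where $O(d)$ phase flips cause a logical failure~\cite{higgott}. They called the effect a fragile temporal boundary and left its mitigation open. Tsai, Wu, and Puri then showed that starting from local Greenberger--Horne--Zeilinger (GHZ) states reduces the temporal boundary to one repetition code of length $d$~\cite{tsai}. This restores the $50\%$ threshold and removes most of the lowest-weight failures, but the distance is still $\sqrt n$. Recent work on bias tailoring has addressed other code families and more detailed noise models~\cite{das,benito}. To our knowledge, Ref.~\cite{tsai} remains the best result for the temporal boundary of the XY code.

In this work we raise the distance itself. We use the GHZ states of Ref.~\cite{tsai} in a different pattern, which alone increases the distance from $d$ to $2d-1$. We then insert $T$ rounds in which the logical operator is measured locally along selected rows. With reliable measurements, one inserted round gives distance at least $n-d+1$, against a maximum possible value of $n$. With unreliable measurements the distance grows as $\sqrt{nT}$. The protocol needs no additional data qubits, all its checks are local and have weight at most four, and it keeps distance $d$ against arbitrary faults. Table~\ref{tab} summarizes the comparison. We also prove a matching upper bound for a class of protocols that contains both earlier ones. It shows in particular that a better shallow initial state cannot, by itself, improve the exponent $1/2$.

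Section~\ref{sec:code} describes the code and the earlier protocols, then presents the new protocol and proves the main theorems. Section~\ref{sec:results} derives bounds on the logical error rate, and Sec.~\ref{sec:discussion} discusses circuits and remaining limitations. The appendices treat the other logical basis and logical measurement.

\begin{table}[b]
\caption{Distance of state preparation against $Z$ errors alone, and against $Z$ errors together with measurement errors. The entries for this work are proven lower bounds.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol & $T$ & $Z$ only & $Z$ and meas.\\ \hline
Standard~\cite{dennis,higgott} & $0$ & $d$ & $d$\\
Ref.~\cite{tsai} & $0$ & $d$ & $d$\\
This work & $0$ & $2d-1$ & $2d-1$\\
This work, one cut & $1$ & $n-d+1$ & $2d$\\
This work, many cuts & $d$ & $\Omega(n^{3/4})$ & $\Omega(n^{3/4})$\\
This work, one cut & $n$ & $n-d+1$ & $n-d+1$
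\end{tabular}
\end{ruledtabular}
\end{table}

\section{XY Code}\label{sec:code}

Let $d\ge3$ be odd. Qubits are labeled by $(i,j)\in[1,d]^2$, with rows $i$ counted from the top and columns $j$ from the left. For $0\le a,b\le d$, the position $(a,b)$ is surrounded by those qubits of $\{a,a+1\}\times\{b,b+1\}$ that lie in the lattice. The $n-1$ stabilizer generators, which we call \emph{faces}, occupy all interior positions $1\le a,b\le d-1$ and the boundary positions
\begin{align*}
&(0,b),\ b\text{ odd}, && (d,b),\ b\text{ even},\\
&(a,0),\ a\text{ even}, && (a,d),\ a\text{ odd},
\end{align*}
with the free index in $[1,d-1]$. A face is a product of $X$ operators if $a+b$ is even and of $Y$ operators if $a+b$ is odd. We call a $Y$ face \emph{even} or \emph{odd} according to the parity of $a$. The even $Y$ faces partition the qubits outside the last column, and the odd ones partition the qubits outside the first column. The product of $X$ along any row represents $\XL$.

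We identify a $Z$ error with a binary vector $z$, and a set of qubits with its indicator vector. Vectors are added modulo two. The syndrome bit $s_f(z)$ is the parity of $z$ on the face $f$. To each face $f=(a,b)$ we assign a rectangle of qubits $R_f=I\times J$, where
\begin{align*}
I&=\begin{cases}[1,a] & b\text{ even},\\ [a+1,d] & b\text{ odd},\end{cases}
&
J&=\begin{cases}[1,b] & a\text{ odd},\\ [b+1,d] & a\text{ even}.\end{cases}
\end{align*}
A rectangle has odd parity only around the four positions at its corners. One corner of $R_f$ is $f$, and the other three are boundary positions that carry no generator. Thus $R_f$ flips $f$ alone. The syndrome map is therefore onto, and its one-dimensional kernel is spanned by the all-ones vector $\one$. Every $Z$ error has a unique expansion
\begin{equation}\label{eq:expand}
z=\gamma\one+\sum_f s_f(z)R_f,\qquad \gamma\in\{0,1\}.
\end{equation}
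This is an explicit form of the repetition-code structure found in Ref.~\cite{tuckett19}. The rectangle of a $Y$ face has even width. Hence an error that commutes with all $X$ faces flips $\XL$ exactly when $\gamma=1$.

We use phenomenological noise, as in Ref.~\cite{tsai}. Pauli errors act on data qubits after the initial state is made and between measurement rounds, and measurement outcomes can be flipped. As usual, the last round is taken to be noiseless. A \emph{detector} is a parity of outcomes that is deterministic in the absence of faults. A set of faults is \emph{logical} if it violates no detector and its data errors together anticommute with $\XL$. Single-qubit $Z$ errors and flipped outcomes are \emph{high-rate faults}. The \emph{high-rate distance} $D$ is the smallest size of a logical set of high-rate faults. The error $Z^{\otimes n}$ just before the last round shows that $D\le n$.

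\subsection{Earlier Logical State Preparation}

The standard protocol for $\ket{+_{\mathrm L}}$ starts from $\ket{+}^{\otimes n}$ and measures every face. The first outcomes of the $Y$ faces are random, so their coefficients in Eq.~\eqref{eq:expand} are unknown for errors that precede the first round. Any column of $d$ such errors is logical.

The protocol of Ref.~\cite{tsai} prepares each even $Y$ face in one of the states
\begin{align*}
\ket{\phi_2}&=\tfrac1{\sqrt2}\big(\ket{+}^{\otimes2}-\ket{-}^{\otimes2}\big),\\
\ket{\phi_4}&=\tfrac1{\sqrt2}\big(\ket{+}^{\otimes4}+\ket{-}^{\otimes4}\big),
\end{align*}
according to its weight, and prepares the last column in $\ket+$. These states are stabilized by the $Y$ face and by $XX$ on any two of their qubits. Only the coefficients of the odd $Y$ faces are now unknown. Their rectangles cover everything except the last column, on which the error is known up to $\gamma$. This gives the repetition code $\REP d$ of Ref.~\cite{tsai}, and $D=d$. To do better, we make the unknown rectangles cover fewer qubits.

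\subsection{New Protocol}

We call a $Y$ face $(a,b)$ \emph{fixed} if it is even with $a+b\le d-2$, or odd with $a+b\ge d+2$. All other $Y$ faces are \emph{unfixed}. The fixed even faces cover exactly the qubits with $i+j<d$ and those with $i+j=d$ and $i$ odd. The fixed odd faces are their images under a half turn of the lattice. The fixed faces are thus disjoint, and the qubits outside them form the staircase
\begin{equation*}
W=\{i+j=d+1\}\cup\{i\text{ even},\ i+j\in\{d,d+2\}\},
\end{equation*}
which has $2d-1$ elements (Fig.~\ref{fig}). A \emph{block} is a fixed face or a single qubit of $W$.

\begin{figure}[t]
\[
\begin{array}{ccccccc}
1&1&2&2&3&3&+\\
4&4&5&5&+&+&+\\
4&4&5&5&+&7&7\\
6&6&+&+&+&7&7\\
6&6&+&8&8&9&9\\
+&+&+&8&8&9&9\\
+&10&10&11&11&12&12
\end{array}
\]
\caption{The initial state for $d=7$. Qubits with the same number form a fixed face and are prepared in $\ket{\phi_2}$ or $\ket{\phi_4}$. The qubits marked $+$ form the staircase $W$.}
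\label{fig}
\end{figure}

Choose an integer $T\ge0$ and a nonempty set of rows, called \emph{cuts}. For every block that meets a cut, the product of $X$ over their intersection is a \emph{cut check}. It has weight one on $W$ and weight two elsewhere, and the checks of one cut multiply to $\XL$. An unfixed face that touches a cut is called \emph{late}. The protocol has three steps.
\begin{enumerate}
\item Prepare the fixed faces in $\ket{\phi_2}$ or $\ket{\phi_4}$ and the qubits of $W$ in $\ket+$.
\item For $T$ rounds, measure the cut checks and all faces except the late ones.
\item In all further rounds, measure every face.
\end{enumerate}

A cut check can overlap only two kinds of $Y$ face: late ones, and fixed ones, which it overlaps evenly. The operators in step 2 therefore commute. Each $X$ face, cut check, and row meets every fixed face in an even number of qubits, so the initial state is a $+1$ eigenstate of all these $X$ operators. Every measured operator commutes with $\XL$. Without faults, the output is thus $\ket{+_{\mathrm L}}$ with known values of the $Y$ faces. We will use only the following \emph{local detectors}: consecutive outcomes of the same operator agree, and the first outcome of an $X$ face, a fixed face, or a cut check is $+1$.

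Exchanging stabilizers for local checks that reveal a logical operator is familiar from lattice surgery and gauge fixing~\cite{horsman,vuillot}, and initial states divided along a diagonal are used in state injection~\cite{li}. Here the purpose of the diagonal is to make different cuts depend on different rows and columns of faces. We now state the main theorem.

\begin{thm}\label{thm:main}
The new protocol has the following properties.

(I) For every $T$ and every set of cuts, $D\ge2d-1$, and a logical set of arbitrary faults has at least $d$ elements. For $T=0$ and reliable measurements, the $Z$ errors at the temporal boundary decode as $\REP{2d-1}$.

(II) If the only cut is row $d$, then
\[
D\ge\min\{n-d+1,\ 2d-1+T\}.
\]
For $T\ge1$ and reliable measurements, the $Z$ errors at the temporal boundary decode as $\REP{n-d+1}$.

(III) Let $h$ be even with $2\le h\le d-3$, and let $m=\lfloor(d-3)/h\rfloor$. If the cuts are the rows $2,2+h,\dots,2+mh$, then
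\[
D\ge m\,\min\{h^2-1,\ T/2\}.
\]
\end{thm}

\begin{cor}[Scaling]\label{cor:scaling}
For $1\le T\le n$ the cuts can be chosen so that $D=\Omega(\sqrt{nT})$. For $T=d$ one obtains $D\ge(2^{-1/2}-o(1))\,n^{3/4}$.
\end{cor}

\begin{cor}[Threshold]\label{cor:threshold}
With reliable measurements and polynomially many rounds, the threshold under pure $Z$ noise is $50\%$ for every set of cuts.
\end{cor}

\noindent{\bf Proof.}
We first show that no unfixed rectangle meets $W$. An unfixed odd face has $a+b\le d$ and $R_f=[1,a]\times[1,b]$. Its qubits have $i+j\le d$, with equality possible only in the odd row $a$. An unfixed even face has $a+b\ge d$ and $R_f=[a+1,d]\times[b+1,d]$. Its qubits have $i+j\ge d+2$, with equality possible only in the odd row $a+1$. Neither rectangle contains a qubit of $W$.

Suppose that measurements are reliable and $T\ge1$. Round $T$ gives the exact values of $\XL$ on a cut and of all faces that are not late, so earlier errors are absorbed into the Pauli frame. Let $e$ be the $Z$ error between rounds $T$ and $T+1$. Comparing these rounds gives $s_f(e)$ for every face that is not late, and hence the vector
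\[
v=\sum_{f\text{ not late}}s_f(e)R_f .
\]
Let $P\supseteq W$ be the set of qubits outside all late rectangles. By Eq.~\eqref{eq:expand}, $v=e+\gamma\one$ on $P$. This is a noisy codeword of $\REP{|P|}$, and a majority vote returns $\gamma$ whenever $e$ affects fewer than half of the qubits of $P$. Late rectangles have even width, so $\gamma$ and $v$ determine the parity of $e$ on each row, and with it the new value of $\XL$. All subsequent errors decode as $\REP n$ in the same way.

For $T=0$ the argument applies with the initial state in place of round $T$ and all unfixed faces in place of the late ones. The vote can then be taken over $W$. If the only cut is row $d$, the late faces are $(d-1,b)$ with $b$ odd. Their rectangles cover $\{d\}\times[2,d]$, so $|P|=n-d+1$. This proves both statements about repetition codes. Every vote involves at least $2d-1$ qubits, which gives Corollary~\ref{cor:threshold}.

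Now allow measurement errors, and consider a logical set of faults. Since the last round is noiseless, the total data error commutes with all $X$ faces and all fixed faces. It anticommutes with $X$ on every row, so there are at least $d$ faults. From here on let all faults be high-rate, and let $z$ be the total $Z$ error. Its expansion has $\gamma=1$ and contains only unfixed rectangles. Hence $z=1$ on $W$, which completes part~I.

For $1\le t\le T$, let $y_t$ be the sum of the $Z$ errors that occur after round $t$. The errors before round $t$ then sum to $z+y_t$. Let $\epsilon_t(\cdot)$ equal $1$ if the outcome of a given check is flipped in round $t$, and $0$ otherwise. A face that is not late must report the same value in round $t$ and in the last round. A cut check $X_q$ with $q\in W$ must report $+1$, and $z(q)=1$. These two conditions read
\begin{equation}\label{eq:round}
s_f(y_t)=\epsilon_t(f),\qquad y_t(q)=1+\epsilon_t(X_q).
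\end{equation}

Let row $d$ be the only cut. If each of the first $T$ rounds contains a flipped outcome, there are at least $T+|W|$ faults. Otherwise, choose a round $t\le T$ that contains none. By Eqs.~\eqref{eq:expand} and~\eqref{eq:round}, $y_t$ is constant on $P$ and equals $1$ at $(d,1)\in W$. Each of the $n-d+1$ qubits of $P$ has then suffered a $Z$ error. This proves part~II.

For part III, assign to each pair of consecutive cuts $i$ and $i+h$ the box
\[
B_i=[i,\,i+h]\times[d+2-i-h,\ d-i].
\]
The $m$ boxes have disjoint column ranges and contain $h^2-1$ qubits each. The corner $q_i=(i,d-i)$ of $B_i$ lies in $W$ and on a cut.

No late rectangle meets a box. To see this, take any cut $c$, which is an even row. Its late odd faces are $(c-1,b)$ with $b\le d+1-c$, and its late even faces are $(c,b)$ with $b\ge d-c$. Their rectangles lie, respectively, in
\begin{gather*}
[1,c-1]\times[1,d+1-c],\\
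[c+1,d]\times[d+1-c,d].
\end{gather*}
If $c\le i$, the first region is above $B_i$ and the second is to its right. If $c\ge i+h$, the first is to the left of $B_i$ and the second is below it.

Call a round $t\le T$ \emph{clean} for $B_i$ if it has no flipped outcome on $X_{q_i}$ or on any face $(a,b)$ with
\begin{equation}\label{eq:bands}
i\le a<i+h\quad\text{or}\quad d+2-i-h\le b<d-i .
\end{equation}
The rectangle of a face outside these two bands is constant on $B_i$. In a clean round, therefore, every term in the expansion of $y_t$ is constant on $B_i$, and $y_t(q_i)=1$ by Eq.~\eqref{eq:round}. A box that has a clean round thus contains at least $h^2-1$ data errors.

The row bands in Eq.~\eqref{eq:bands} are disjoint for different boxes, and so are the column bands. One flipped outcome can therefore spoil its round for at most two boxes. If $u$ boxes have a clean round, the other $m-u$ require at least $(m-u)T/2$ flipped outcomes. The total number of faults is at least
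\[
u(h^2-1)+(m-u)\,T/2,
\]
which proves part~III.

Finally, let $h$ be the least positive even integer with $h^2-1\ge T/2$, so that $h\le\sqrt{T/2+1}+2$. For $T\le n$ and large $d$ we have $h\le d-3$ and $m\ge(d-3)/(2h)$. Part~III gives $D\ge mT/2=\Omega(d\sqrt T)$. For $T=d$ we have $m=(1-o(1))\sqrt{2d}$, and Corollary~\ref{cor:scaling} follows. \hfill$\square$

\subsection{Optimality}

We say that a protocol has \emph{range $r$ and delay $T$} if it meets three conditions.
\begin{enumerate}
\item[(a)] Its initial state $\ket\psi$ is a $+1$ eigenstate of $\XL$ and of all $X$ faces. It is obtained from a product of $n$ single-qubit stabilizer states by a Clifford unitary $U$. Conjugation by $U$ or $U^\dagger$ spreads a single-qubit operator by at most $r$ sites in each coordinate.
\item[(b)] In each of the first $T$ rounds it measures some faces, each at most once, and any Pauli stabilizers of $\ket\psi$.
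\item[(c)] In later rounds it measures exactly the faces of the code.
\end{enumerate}
A nearest-neighbor Clifford circuit of depth $r$ obeys the locality condition in (a). We assume no periodicity, and the stabilizers of $\ket\psi$ in (b) need not be local. The two earlier protocols have $r\le1$ and $T=0$, and ours has $r=1$.

\begin{thm}\label{thm:upper}
Let $K=4r+3$. For every protocol of range $r$ and delay $T$, and every integer $k\ge1$,
\[
D\le40K^2(8K)^k\,d\,\big(\sqrt T+d^{1/k}\big).
\]
\end{thm}

\begin{cor}[Optimality]\label{cor:opt}
Fix $r\ge1$ and $\delta>0$. For $n^\delta\le T\le n$, the largest high-rate distance of a protocol of range $r$ and delay $T$ is $\Theta(\sqrt{nT})$. For $T=0$ it is at most $\sqrt n\,e^{O(\sqrt{\ln n})}$, even if measurements are reliable.
\end{cor}

\noindent{\bf Proof.}
We start from the logical error $Z^{\otimes n}$ and remove most of its support, creating only syndromes that can be hidden. Let $G$ be the stabilizer group of $\ket\psi$. We view a syndrome as a set of faces.

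\emph{Hiding a syndrome.}
Suppose that $g\in G$ and a $Z$ error $E$ have the same syndrome $s$, and that $E$ anticommutes with $\XL$. We claim that
\begin{equation}\label{eq:hide}
D\le|E|+T|s|.
\end{equation}
Let $\Pi_o$ be the ordered product of the projectors for a record $o$ of the first $T$ rounds. Let $o'$ be obtained from $o$ by flipping all outcomes of faces in $s$. By (b), these are exactly the measured operators that anticommute with $g$, so
\[
\Pi_o\ket\psi=\Pi_o\,g\ket\psi=g\,\Pi_{o'}\ket\psi .
\]
Flip these outcomes, of which there are at most $T|s|$, and apply $E$ after round $T$. The report $o'$ then has the same probability as it has without faults, and the state is $Eg\,\Pi_{o'}\ket\psi$. Since $Eg$ commutes with every face, later rounds are unaffected. No detector is violated, which proves Eq.~\eqref{eq:hide}.

\emph{Local syndromes of $G$.}
Put $\rho=2r+1$, so that $K=2\rho+1$. Call a face $f=(a,b)$ \emph{deep} if $\rho<a,b<d-\rho$. We use a light-cone argument, in the spirit of Ref.~\cite{bhv}, to find an element of $G$ whose syndrome $c_f$ has odd size and lies within distance $\rho$ of $f$ in each coordinate.

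Let $X_a\in G$ be the product of $X$ along row $a$. The Pauli operator $U^\dagger X_aU$ stabilizes the product state, so it is a product of single-qubit stabilizers of that state. Write it as $O_1O_2$, where $O_1$ contains the factors in columns $j\le b$. Then $g_f=UO_1U^\dagger$ belongs to $G$. It is supported within $2r$ rows of row $a$ and in columns $j\le b+r$. It agrees with $X_a$ in columns $j\le b-r$, because $UO_2U^\dagger$ acts trivially there. Hence $g_f$ is the string $\prod_{j\le b}X_{(a,j)}$ times a Pauli operator on
\[
[a-2r,a+2r]\times[b-r+1,b+r].
\]
The string flips exactly one face, either $(a-1,b)$ or $(a,b)$. Each qubit in the displayed region lies in two $X$ faces and two $Y$ faces, all within distance $\rho$ of $f$, so the second factor flips an even number of faces. The syndrome $c_f$ of $g_f$ has the required properties, and $|c_f|\le K^2$.

For a set $s$ of interior faces, let $N(s)$ be the $Z$ error whose entry at $(i,j)$ is the parity of the number of $(a,b)\in s$ with $a<i$ and $b<j$. The map $N$ is linear. Call $s$ \emph{admissible} if it is a sum of sets $c_f$ and has an even number of faces in every row and every column of faces. The second requirement is the conservation law for $Z$ errors used in Ref.~\cite{tuckett20}. For admissible $s$, these even parities make $N(s)$ vanish outside the bounding box of $s$, and in particular on the outermost qubits. Summing $N(s)$ around each face then shows that its syndrome is $s$. Thus $E=\one+N(s)$ has syndrome $s$ and is odd on the first row, and Eq.~\eqref{eq:hide} gives
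\begin{equation}\label{eq:adm}
D\le|\one+N(s)|+T|s|.
\end{equation}

\emph{Covering a rectangle.}
Call a rectangle of qubits deep if its four corner faces are deep. Define
\[
\Phi(L)=\max_Q\ \min_{s\text{ admissible}}\big(|Q+N(s)|+T|s|\big),
\]
where $Q$ ranges over deep rectangles with both sides at most $L$. The choice $s=\emptyset$ gives $\Phi(L)\le L^2$. For positive integers $\lambda$ and $L$, and with $\mu=2K(\lambda+1)$, we show that
\begin{equation}\label{eq:rec}
\Phi(\lambda L)\le\mu\,\big[\Phi(L)+\lambda L+K+5K^2T\big].
\end{equation}

Let $Q$ be deep, with sides at most $\lambda L$. Divide it into cells with sides at most $L$, using at most $\lambda+1$ grid lines in each direction, including its edges. For a set $x$ of cells, let $\partial x$ be the set of faces that are a corner of an odd number of cells of $x$. Viewed as a set of qubits, $x=N(\partial x)$. Put
\[
\sigma(x)=\sum_{f\in\partial x}c_f .
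\]
This set can meet only the $K(\lambda+1)$ or fewer rows of faces near horizontal grid lines, and similarly for columns. The map from $x$ to the row and column parities of $\sigma(x)$ is therefore linear and has rank at most $\mu$. The images of single cells contain a basis of its range. Hence some set $y$ of at most $\mu$ cells has the same image as the set of all cells. This step is the redundancy bound on the covering radius of a linear code~\cite{cohen}. Let $x$ be the complement of $y$. Then $\sigma(x)$ is admissible, and
\[
|\sigma(x)|\le K^2(4+4\mu)\le5\mu K^2 .
\]

Since $|c_f|$ is odd, $N(c_f)$ agrees with $N(\{f\})$ outside a horizontal and a vertical band of width $2\rho$ centered on $f$. Thus $N(\sigma(x))$ agrees with $x$ outside the bands around the grid lines. Both vanish outside the enlargement of $Q$ by $\rho$ on each side, so
\[
|x+N(\sigma(x))|\le4\rho(\lambda+1)(\lambda L+2\rho)\le\mu(\lambda L+K).
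\]
Now add to $\sigma(x)$ an optimal admissible set for each cell of $y$. These cost at most $\mu\Phi(L)$ in total, and the triangle inequality gives Eq.~\eqref{eq:rec}.

\emph{Iteration.}
Let $\ell=\lfloor\sqrt T\rfloor+1$. If $\ell\ge d$ or $d\le K+1$, the theorem follows from $D\le n$. Otherwise set $\lambda=\lceil(d/\ell)^{1/k}\rceil$ and $L_j=\lambda^j\ell$, so that $d\le L_k\le2^kd$. Write $\varphi_j=\Phi(L_j)/L_j$. Since $\mu\le4K\lambda$ and $T<\ell^2$, Eq.~\eqref{eq:rec} implies
\[
\varphi_j\le4K\big(\varphi_{j-1}+\lambda+6K^2\ell\big),\qquad\varphi_0\le\ell .
\]
Summing the geometric series gives $\varphi_k\le13K^2(4K)^k(\ell+\lambda)$. The largest deep rectangle misses at most $4Kd$ qubits of the lattice. By Eq.~\eqref{eq:adm},
\[
D\le4Kd+13K^2(8K)^k\,d\,(\ell+\lambda).
\]
The theorem follows because $\ell+\lambda\le3(\sqrt T+d^{1/k})$.

For the first claim of Corollary~\ref{cor:opt}, take $k=\lceil1/\delta\rceil$ and use Corollary~\ref{cor:scaling}. For the second, take $k=\lceil\sqrt{\ln d}\,\rceil$ and note that the logical set constructed above has no flipped outcomes when $T=0$. \hfill$\square$

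\section{Results}\label{sec:results}

\subsection{Noise model and decoder}

We now turn the distance bounds into bounds on the probability $\pL$ of inferring the wrong value of $\XL$. All results in this section are analytical. Faults occur independently. A $Z$ error has probability $p<1/2$, an $X$ or a $Y$ error has probability $p'\le p$ each, and an outcome is flipped with probability $p_{\mathrm m}$. Infinite bias means $p'=0$.

For $p'=p_{\mathrm m}=0$ we use the majority decoder from the proof of Theorem~\ref{thm:main}. It takes $O(n)$ operations per round, since a sum of rectangles anchored at lattice corners can be computed by prefix sums. Otherwise we use a decoder that returns a most likely set of faults consistent with the local detectors.

\subsection{No measurement error, $p_{\mathrm m}=0$}

For odd $w$, the repetition code $\REP w$ fails with probability
\[
F_w(p)=\sum_{j>w/2}\binom wj p^j(1-p)^{w-j}\le[4p(1-p)]^{w/2}.
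\]
At infinite bias, the temporal boundary contributes $F_d(p)$ to the error rate in the protocol of Ref.~\cite{tsai}. Our pattern uses the same kinds of entangled states and lowers this to $F_{2d-1}(p)$ with no extra round. With one extra round and a cut on the last row, the contribution is
\[
F_{n-d+1}(p)\le[4p(1-p)]^{(n-d+1)/2}.
\]
Each further round contributes at most $F_n(p)$, as it does in a memory. For every $0<p<1/2$, preparation and storage therefore have the same error exponent to leading order in $n$. At $d=7$, for example, the boundary of Ref.~\cite{tsai} corrects any $3$ phase flips. Ours corrects any $6$ for $T=0$ and any $21$ for $T=1$, while a memory round corrects $24$.

\subsection{With measurement error, $p_{\mathrm m}=p$}

We apply the method of counting irreducible undetectable errors due to Dumer, Kovalev, and Pryadko~\cite{dkp}. Define
\[
\beta=2\sqrt{p(1-p)},\quad \beta'=2\sqrt{p'(1-p')},\quad \theta=6\beta+4\beta'.
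\]

\begin{prop}\label{prop}
Let $M$ be the number of possible faults in the new protocol, and let $D_0$ be any lower bound on $D$ given by Theorem~\ref{thm:main}. If $\theta<1$, then
\begin{equation}\label{eq:pl}
\pL\le\frac{M}{1-\theta}\big(\beta\,\theta^{D_0-1}+\beta'\,\theta^{d-1}\big).
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Call a nonempty set of faults irreducible if it violates no local detector but each of its nonempty proper subsets violates one. The symmetric difference of the actual and inferred fault sets is a disjoint union of irreducible sets. If decoding fails, one of them, $C$, flips $\XL$.

Let $A$ be the set of actual faults in $C$, so that the decoder inferred $C\setminus A$ there. Its choice was most likely, so $\pi(A)\le\pi(C\setminus A)$, where $\pi$ is the distribution of fault patterns on $C$. For a given $C$, this event has probability at most
\[
\sum_{A\subseteq C}\sqrt{\pi(A)\,\pi(C\setminus A)}=\beta^{w_1}\beta'^{\,w_2},
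\]
where $C$ contains $w_1$ high-rate faults and $w_2$ other faults.

An irreducible set can be grown from any one of its faults by repeatedly taking the first violated detector and adding a fault that flips it. A local detector is flipped by at most four $Z$ errors, two wrong outcomes, and four low-rate errors. The sum of $\beta^{w_1}\beta'^{\,w_2}$ over irreducible sets of size $w$ grown from a given fault is therefore at most $\beta\theta^{w-1}$ if that fault is high-rate, and at most $\beta'\theta^{w-1}$ otherwise.

The proof of Theorem~\ref{thm:main} used only local detectors. Hence $w\ge D_0$ when $w_2=0$, and $w\ge d$ always. When $w_2>0$ we start the growth from a low-rate fault. Summing over starting faults and over $w$ gives Eq.~\eqref{eq:pl}. \hfill$\square$

At infinite bias the condition $\theta<1$ holds for $p\le0.69\%$. This is a rigorous lower bound on the threshold, which we do not expect to be tight. For any fixed positive $p$ in this range, Corollary~\ref{cor:scaling} gives
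\[
\pL\le e^{-\Omega(n^{3/4})}
\]
with $O(d)$ rounds in total. In the protocol of Ref.~\cite{tsai}, adding $Z$ on the last column before the first round changes $\XL$ without changing the statistics of the record. Every decoder for it therefore has $\pL\ge F_d(p)=e^{-O(\sqrt n)}$. With $O(n)$ rounds, part~II of Theorem~\ref{thm:main} gives $\pL\le e^{-\Omega(n)}$ for our protocol.

Equation~\eqref{eq:pl} also establishes a threshold at finite bias. There the term whose exponent is proportional to $d$ carries a factor $\beta'=O(\sqrt{p'})$, because every logical set with fewer than $D_0$ faults contains a low-rate error.

\section{Discussion}\label{sec:discussion}

We have shown that the loss of phase-flip distance at the temporal boundary of the XY code can be avoided with local operations. With reliable measurements, one extra round gives distance $(1-o(1))n$, and Theorem~\ref{thm:upper} shows that a shallow initial state cannot replace that round. With unreliable measurements, the optimal distance in the class considered is $\Theta(\sqrt{nT})$ for $n^\delta\le T\le n$.

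The lower bounds on $D$ carry over to circuits, up to a constant factor, if the gates preserve the bias. The states $\ket{\phi_2}$ and $\ket{\phi_4}$ can be made from $X$- and $Z$-basis states with CX gates~\cite{tsai}, which turn a $Z$ fault into $Z$ errors within one block. Each check can be measured by an ancilla that controls $X$ or $Y$ gates on the data. A $Z$-type fault in such a round causes at most two data $Z$ errors and a bounded number of flipped outcomes. Each dominant circuit fault is thus equivalent to a bounded number of high-rate faults in our model.

Several limitations remain. The spatial boundaries are unchanged, so at finite bias $O(d)$ phase flips and one low-rate error can still cause a failure, as they can in a memory~\cite{higgott}. It would be useful to combine our protocol with the deformed boundaries proposed in that work. We do not know an efficient implementation of the decoder in Proposition~\ref{prop}, and we have not simulated the protocol with practical decoders. The gain from many cuts also requires fairly large codes. For $d=T=27$ and $h=4$, part~III gives $D\ge81$, compared with $53$ from part~I and $27$ for the earlier protocols.

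It remains open whether distance $\Omega(n)$ can be reached in $O(d)$ noisy rounds. By Theorem~\ref{thm:upper}, such a protocol must leave the class studied here, for example by applying entangling gates between rounds or by measuring checks that stabilize neither the initial state nor the code.

\appendix

\section{State preparation of the $Y_{\mathrm L}$ eigenstate}

A quarter turn of the lattice sends the position $(a,b)$ to $(b,d-a)$ and exchanges the supports of the $X$ and $Y$ faces, including those on the boundary. Conjugating each qubit by $(X+Y)/\sqrt2$ exchanges $X$ and $Y$ and sends $Z$ to $-Z$. The combination preserves the code and the noise model and maps $\XL$ to $Y_{\mathrm L}$. The image of our protocol, whose cuts are columns, therefore prepares $\ket{+i_{\mathrm L}}$ with the same guarantees.

\section{Logical Measurement of $\XL$}

Following the approach of Ref.~\cite{tsai}, we obtain a logical measurement by reversing the preparation. Begin with a code state whose face values are known, and perform any number of ordinary rounds. Next perform $T$ rounds of step 2. Finally, measure $X$ on each qubit of $W$, and measure the $Y$ face and generators of the $XX$ stabilizers on each fixed face. These last outcomes determine $\XL$ and the values of all $X$ faces, fixed faces, and cut checks.

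We model the final measurement as ideal and preceded by Pauli errors, which mirrors our model of the initial state. A wrong $X$ or $XX$ outcome is then equivalent to $Z$ errors within one block. A wrong value of the $Y$ face alone is equivalent to an $X$ error and is assumed to be low-rate. This is appropriate when the block is disentangled with CX gates and its $Z$ parity is read out reliably in the $Z$ basis.

The local detectors compare consecutive outcomes of each check. They also compare the first outcome of each face with its known input value, and the last outcome of each $X$ face, fixed face, and cut check with the final measurement. Reversing time maps these detectors and the fault locations one-to-one onto those of the preparation protocol, with the known input values in the role of the noiseless last round. In both protocols, a set of faults changes the result exactly when its total data error anticommutes with $\XL$. Theorem~\ref{thm:main}, Corollaries~\ref{cor:scaling} and~\ref{cor:threshold}, and Proposition~\ref{prop} therefore hold for logical measurement as well.

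\end{document}
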